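\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{S^1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\operatorname{Fill}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ja}{\mathbf{J}}
\newcommand{\tr}{\,\mathrm{d}}

\title[Rigidity of the Pu inequality via a smooth kernel]{Rigidity of the Pu inequality and majorization by hemispheres via a smooth kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Creutz's theorem that a $1$-Lipschitz loop $\K\to X$ in a Banach space has filling area less than $2\pi$ unless it is an isometric embedding. The loop is extended to the hemisphere by an explicit smooth kernel. One differentiation then yields both the majorization theorem and its equality case, without optimal transport. Rigidity of the Pu inequality follows directly.
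\end{abstract}
\maketitle

\section{Introduction}
\subsection{Filling areas of circles with shortcuts}
For a metric $d$ on the circle, consider the Riemannian metrics on the closed disc in which any two boundary points are at least as far apart as they are in~$d$. The infimum of their areas is the \emph{filling area} $\F(d)$. Pu's inequality, \cite{Pu52}, shows that for the angular metric $d_\K$ the infimum is attained by the round hemisphere~$H^2$, so that $\F(d_\K)=2\pi$. Creutz proved that any shortcut lowers this value.

\begin{Thm}[\cite{Cre22}]\label{thm:pu}
Every metric $d\leq d_\K$ on $\K$ other than $d_\K$ itself satisfies $\F(d)<2\pi$.
\end{Thm}

Only discs are considered here. Fillings of higher genus are the subject of Gromov's filling area conjecture, \cite{Gro83}; see \cite{CLZ26,Zus26} for recent lower bounds.

Behind Theorem~\ref{thm:pu} stands a result on curves in a Banach space $X$. Let $\A$ be an area functional, for instance that of Busemann or Holmes--Thompson, mass*, or the inscribed Riemannian area; see Section~\ref{sec:area}. Write $\F^\A(\gamma)$ for the infimal $\A$-area of Lipschitz discs with boundary~$\gamma$. By the majorization theorem of \cite{Cre20}, every $1$-Lipschitz curve $\gamma:(\K,d_\K)\to X$ has a $1$-Lipschitz extension to $H^2$, and hence $\F^\A(\gamma)\leq2\pi$. The main theorem of \cite{Cre22} treats the case of equality.

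\begin{Thm}[\cite{Cre22}]\label{thm:main}
Let $X$ be a Banach space and let $\gamma:\K\to X$ be a $1$-Lipschitz curve which is not an isometric embedding. Then $\gamma$ has a $1$-Lipschitz extension $m:H^2\to X$ which decreases area: for every area functional $\A$,
\[
\F^\A(\gamma)\leq\A(m)<2\pi .
\]
\end{Thm}

We prove both theorems using only calculus and the Hahn--Banach theorem. The majorization theorem is not assumed but obtained along the way. Our extension differs from that of \cite{Cre20}, for which Theorem~\ref{thm:main} was originally stated. A supplementary computation shows that the proof covers that map too.

\subsection{Outline of proof and relation to earlier work}
In \cite{Cre20} the curve is averaged against probability measures depending on $p\in H^2$, following the barycentric method of \cite{LN05,Oht09}. Their densities are built from the positive part of the second derivative of the distance to $p$; see \cite{Bas23} for more on such measures. The Lipschitz bound rests on the solution of the transport problem on the circle, \cite{CM95}, and a case analysis in spherical trigonometry. In addition to this, the proof of Theorem~\ref{thm:main} in \cite{Cre22} uses the $C^1$-dependence of optimal transport maps on a parameter, a limiting argument for almost norming functionals, and the description of the John ellipse by contact points.

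We average against a different kernel. Let $\rho_p(\theta)$ be the distance from $p\in H^2$ to the \emph{antipode} of $\theta\in\K$, and let primes denote derivatives in $\theta$. Set $m:=\gamma$ on $\K$ and
\begin{equation}\label{eq:m}
m(p):=\frac1{2\pi}\int_\K\Big(1-\tfrac12\big(\rho_p^2\big)''(\theta)\Big)\,\gamma(\theta)\tr\theta
\qquad\text{for }p\in H^2\setminus\K .
\end{equation}
The point of this choice is that, because a certain Wronskian is constant, the derivative of $m$ in a unit direction is a weighted mean of $\pm\gamma'$ with positive weights. The sign is constant on each of two complementary half circles. So the derivative has norm at most one, and norm one forces $\gamma$ to map these half circles to shortest paths. We apply a linear functional first, so $\gamma$ need not be differentiable.

The plan of detecting equality by norming functionals, and then looking at a shortened arc from a nearby point of $H^2$, is taken from \cite{Cre22}. What appears to be new is the kernel in \eqref{eq:m} and the resulting formula \eqref{eq:dm} for the differential. To conclude we make a trace-free perturbation of the round metric, which is the elementary variation underlying John's theorem, \cite{Joh48}. This produces a smooth Riemannian filling of area less than $2\pi$. Hence Theorem~\ref{thm:pu} follows without Ivanov's comparison of Riemannian and Lipschitz fillings, \cite{Iva09}, through which it is deduced in \cite{Cre22}.

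\subsection{Organization}
Section~\ref{sec:prelim} collects what we need about spherical distances and area functionals. Both theorems are proved in Section~\ref{sec:proof}: they are reduced to one proposition in Section~\ref{sec:reduction}, and the proposition is verified in Sections~\ref{sec:boundary} and~\ref{sec:diff}. Section~\ref{sec:original}, on which nothing else depends, treats the map of \cite{Cre20}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Distances to the equator}
We realize $H^2$ as $\{p\in\R^3:|p|=1,\ p_3\geq0\}$ and identify $\theta\in\K=\R/2\pi\mathbb Z$ with $e_\theta:=(\cos\theta,\sin\theta,0)$. Then $\rho_p(\theta)\in[0,\pi]$ is determined by
\begin{equation}\label{eq:rho}
\cos\rho_p(\theta)=-\langle p,e_\theta\rangle .
\end{equation}
It is $1$-Lipschitz in $\theta$, and smooth in $(p,\theta)$ wherever $p\neq\pm e_\theta$. For $p\notin\K$ the unit tangent vector at $p$ pointing towards $e_\theta$ is
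\[
v_p(\theta):=\frac{e_\theta-\langle p,e_\theta\rangle\, p}{\sin\rho_p(\theta)} .
\]
Orthogonal projection of the equatorial plane to $T_pH^2$ is a linear isomorphism. Therefore $v_p$ is a diffeomorphism from $\K$ onto the unit circle of $T_pH^2$, and $v_p(\theta+\pi)=-v_p(\theta)$.

\begin{Lem}\label{lem:sphere}
Fix $p\in H^2\setminus\K$ and $\phi\in\K$. Put $\rho:=\rho_p$ and $v:=v_p(\phi)$, and let $u(\theta)$ be the derivative of $q\mapsto\rho_q(\theta)$ at $p$ in direction $v$. Then:
\begin{enumerate}
\item[(a)] $\rho(\theta+\pi)=\pi-\rho(\theta)$ and $u(\theta+\pi)=-u(\theta)$;
\item[(b)] $u(\phi)=1$, and $u'<0$ on $(\phi,\phi+\pi)$;
\item[(c)] the function $u\rho'+u'\sin\rho\cos\rho$ is constant.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) is immediate from \eqref{eq:rho}. Differentiating \eqref{eq:rho} in direction $v$ gives
\begin{equation}\label{eq:u}
u(\theta)\sin\rho(\theta)=\langle v,e_\theta\rangle .
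\end{equation}
So $u(\theta)=\langle v_p(\phi),v_p(\theta)\rangle$, and (b) follows from the properties of $v_p$ just noted. By \eqref{eq:rho} and \eqref{eq:u}, both $\cos\rho$ and $u\sin\rho$ solve $y''+y=0$. Hence their Wronskian
\[
\cos\rho\cdot(u\sin\rho)'-(\cos\rho)'\cdot u\sin\rho=u\rho'+u'\sin\rho\cos\rho
\]
is constant.
\end{proof}

\subsection{Area functionals}\label{sec:area}
As in \cite{LW17,Cre22}, an area functional $\A$ is specified by a \emph{Jacobian}. This is a nonnegative monotone function $\Ja$ on the seminorms of $\R^2$ which equals $1$ on the Euclidean norm and satisfies $\Ja(s\circ T)=|\det T|\,\Ja(s)$ for linear maps $T$. The area $\A(m)$ of a Lipschitz map is obtained by integrating, in charts, the Jacobian of its metric differential. At a point $p$ where $m$ is differentiable, the metric differential is the seminorm $\|d_pm(\cdot)\|$. All Banach spaces are regarded as real.

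\begin{Lem}\label{lem:area}
Let $g$ be a Riemannian metric on $H^2$ and let $m:H^2\to X$ be continuous. Suppose that, away from $\K$ and at most one further point, $m$ is $C^1$ and $\|dm(v)\|\leq|v|_g$ for all tangent vectors $v$. Then $m$ is $1$-Lipschitz with respect to $g$, and $\A(m)\leq\Area(g)$ for every area functional $\A$.
\end{Lem}
\begin{proof}
A piecewise smooth path can be pushed off the exceptional set with arbitrarily small change of its length and endpoints. Integrating along such paths gives the first claim. The second holds because in a chart $\Ja(\|dm(\cdot)\|)\leq\Ja(|\cdot|_g)=\sqrt{\det g}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Reduction to a pointwise estimate}\label{sec:reduction}
All we need to know about the map \eqref{eq:m} is the following.

\begin{Pro}\label{pro:key}
Let $\gamma:\K\to X$ be $1$-Lipschitz.
\begin{enumerate}
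\item[(a)] The map $m$ is continuous on $H^2$ and smooth on $H^2\setminus\K$.
\item[(b)] For $p\in H^2\setminus\K$ and $\phi\in\K$ one has $\|d_pm(v_p(\phi))\|\leq1$. Equality implies $\|\gamma(\phi)-\gamma(\phi+\pi)\|=\pi$.
\end{enumerate}
\end{Pro}

We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:key} and Lemma~\ref{lem:area}, $m$ is $1$-Lipschitz for the round metric. By the same lemma it remains to find a Riemannian metric $g$ on $H^2$ such that
\begin{equation}\label{eq:goal}
\|dm(\cdot)\|\leq|\cdot|_g\ \text{ on }H^2\setminus\K\qquad\text{and}\qquad\Area(g)<2\pi .
\end{equation}

Some pair of points is brought strictly closer by $\gamma$. By the triangle inequality so are the endpoints of a half circle containing the pair. After a rotation, continuity gives $\delta\in(0,\frac\pi2)$ such that
\[
\|\gamma(\phi)-\gamma(\phi+\pi)\|<\pi\qquad\text{for }|\phi|\leq\delta .
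\]
Let $p:=(\cos\delta,0,\sin\delta)$. In the orthonormal basis $b_1:=(\sin\delta,0,-\cos\delta)$, $b_2:=(0,1,0)$ of $T_pH^2$, the vector $v_p(\phi)$ is a positive multiple of $(\sin\delta\cos\phi,\sin\phi)$. Since $\tan\delta\geq\sin\delta$, every unit vector $xb_1+yb_2$ with $|y|\leq|x|$ equals $\pm v_p(\phi)$ for some $|\phi|\leq\delta$. By Proposition~\ref{pro:key}(b) all these vectors are strictly shortened by $d_pm$.

Extend $b_1,b_2$ to a smooth orthonormal frame near $p$. By compactness and the continuity of $dm$ there are $\varepsilon\in(0,1)$ and an open neighbourhood $U\subset H^2\setminus\K$ of $p$ on which
\begin{equation}\label{eq:cone}
\|dm(xb_1+yb_2)\|^2\leq(1-\varepsilon)(x^2+y^2)\qquad\text{whenever }|y|\leq|x| .
\end{equation}
Choose a smooth function $\chi:H^2\to[0,\varepsilon]$ with compact support in $U$ and $\chi(p)>0$. Let $g$ be round outside $U$, and on $U$ set
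\[
|xb_1+yb_2|_g^2:=(1-\chi)\,x^2+(1+\chi)\,y^2 .
\]
This is always at least $(1-\varepsilon)(x^2+y^2)$, and it is at least $x^2+y^2$ if $|y|\geq|x|$. So \eqref{eq:cone} and $\|dm\|\leq1$ give the first part of \eqref{eq:goal}. The second part holds because the area element of $g$ is $\sqrt{1-\chi^2}$ times the round one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pu}]
Take $X=C(\K)$ with the supremum norm and $\gamma(\theta):=d(\theta,\cdot)$. Then $\|\gamma(\theta)-\gamma(\psi)\|=d(\theta,\psi)$, so $\gamma$ is $1$-Lipschitz and not an isometric embedding. Let $g$ be as in \eqref{eq:goal}. Since $m$ is $1$-Lipschitz with respect to $g$, boundary points $\theta,\psi$ have $g$-distance at least $d(\theta,\psi)$. Hence $\F(d)\leq\Area(g)<2\pi$.
\end{proof}

\subsection{Boundary values}\label{sec:boundary}
Let $\Lambda\in X^*$ with $\|\Lambda\|\leq1$ and put $f:=\Lambda\circ\gamma$. This is a real Lipschitz function with $|f'|\leq1$ almost everywhere. We claim that
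\begin{equation}\label{eq:parts}
\Lambda(m(p))=\frac1{2\pi}\int_\K\big(f+\rho_p\rho_p'\,f'\big)\tr\theta\qquad\text{for all }p\in H^2 .
\end{equation}
For $p\notin\K$ this is \eqref{eq:m} integrated by parts. For $p=e_\phi$ we have $\rho_p(\theta)=|\theta-\phi-\pi|$ on $[\phi,\phi+2\pi]$, and \eqref{eq:parts} is the classical sawtooth identity
\[
\int_\phi^{\phi+2\pi}\big((\theta-\phi-\pi)f(\theta)\big)'\tr\theta=2\pi f(\phi).
\]

\begin{proof}[Proof of Proposition~\ref{pro:key}(a)]
For $p\notin\K$ the kernel in \eqref{eq:m} is smooth in $(p,\theta)$, so $m$ is smooth there. Taking the supremum over $\Lambda$, we obtain from \eqref{eq:parts}
\[
\|m(q)-m(p)\|\leq\frac1{2\pi}\int_\K|\rho_q\rho_q'-\rho_p\rho_p'|\tr\theta\qquad\text{for all }p,q\in H^2 .
\]
The integrand is bounded by $2\pi$. As $q\to p$ it tends to zero at every $\theta$ with $e_\theta\neq\pm p$. So $m$ is continuous by dominated convergence.
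\end{proof}

\subsection{The differential}\label{sec:diff}
It remains to differentiate \eqref{eq:parts}.

\begin{proof}[Proof of Proposition~\ref{pro:key}(b)]
Let $\rho,v,u$ be as in Lemma~\ref{lem:sphere}. The derivative of $\rho_p\rho_p'$ in direction $v$ is $u\rho'+\rho u'$. By Lemma~\ref{lem:sphere}(c) this differs by a constant from $wu'$, where
\[
w:=\rho-\sin\rho\cos\rho .
\]
Since $\int_\K f'\tr\theta=0$, the constant does not contribute, and \eqref{eq:parts} yields
\begin{equation}\label{eq:dm}
\Lambda(d_pm(v))=\frac1{2\pi}\int_\K w\,u'f'\tr\theta .
\end{equation}
From $\rho>0$ and Lemma~\ref{lem:sphere}(a) we get
\begin{equation}\label{eq:w}
w>0\qquad\text{and}\qquad w(\theta)+w(\theta+\pi)=\pi .
\end{equation}
By the same lemma $|u'|$ is $\pi$-periodic and $u$ decreases from $1$ to $-1$ on $[\phi,\phi+\pi]$. Therefore
\[
\Lambda(d_pm(v))\leq\frac1{2\pi}\int_\K w\,|u'|\tr\theta=\frac12\int_\phi^{\phi+\pi}|u'|\tr\theta=1 .
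\]
By the Hahn--Banach theorem we may choose $\Lambda$ such that the left side is $\|d_pm(v)\|$. This proves the inequality. In the case of equality $wu'f'=w|u'|$ almost everywhere. As $wu'<0$ on $(\phi,\phi+\pi)$, we then have $f'=-1$ almost everywhere on this interval, and so
\[
\pi=f(\phi)-f(\phi+\pi)\leq\|\gamma(\phi)-\gamma(\phi+\pi)\|\leq\pi .\qedhere
\]
\end{proof}

The proofs of Theorems~\ref{thm:pu} and~\ref{thm:main} are now complete.

\begin{Rem}
From $(\cos\rho)''=-\cos\rho$ one finds $1-\frac12(\rho^2)''=(1-\rho'^2)(1-\rho\cot\rho)\geq0$. So \eqref{eq:m} averages $\gamma$ against a probability measure $\mu_p$. Let $\mu_p$ be the Dirac measure at $p$ when $p\in\K$. By Kantorovich--Rubinstein duality, Proposition~\ref{pro:key} for $X=\R$ shows that $p\mapsto\mu_p$ is $1$-Lipschitz for the Wasserstein $1$-distance. Any two points of $H^2$ lie on a shortest path between antipodal points of $\K$, so this map is even an isometric embedding. This reproves \cite[Proposition~1.5]{Cre20}.
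\end{Rem}

\section{The original majorization map}\label{sec:original}
The extension of $\gamma$ constructed in \cite{Cre20} is given on $H^2\setminus\K$ by
\[
\tilde m(p):=\frac1{2\pi}\int_\K h_p\,\gamma\tr\theta,\qquad h_p:=\pi\,(-\rho_p'')^++1-\sqrt{p_1^2+p_2^2}.
\]
Its differential also has the form \eqref{eq:dm}, with a weight that now depends on the direction.

\begin{Pro}
The conclusion of Theorem~\ref{thm:main} holds for $\tilde m$ as well.
\end{Pro}
\begin{proof}
By rotational symmetry we may compute at $p=(k,0,z)$ with $k\geq0$ and $z>0$. There \eqref{eq:rho} gives
\[
\sin^2\rho=z^2\cos^2\theta+\sin^2\theta,\qquad\rho'=-\frac{k\sin\theta}{\sin\rho},\qquad\rho''=-\frac{kz^2\cos\theta}{\sin^3\rho}.
\]
Thus $h_p$ is nonnegative with mean $1$, and as $z\to0$ it tends to zero uniformly outside any neighbourhood of $\theta=0$. So $\tilde m$ is continuous on $H^2$. If $k>0$, then $\rho''$ vanishes only at $\pm\frac\pi2$. By dominated convergence $\tilde m$ is therefore $C^1$ away from $\K$ and the pole, and we may differentiate under the integral.

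Let $k>0$ and $\phi\in I:=(-\frac\pi2,\frac\pi2)$. Let $v,u$ be as in Lemma~\ref{lem:sphere} and put $c:=z^2/\sin\rho(\phi)$. The first coordinate of $v$ is $c\cos\phi$, so the derivative of $h_p$ in direction $v$ is $-\pi u''\mathbf 1_I-c\cos\phi$. Moreover \eqref{eq:u} gives
\[
u(\theta)=\frac{z^2\cos\phi\cos\theta+\sin\phi\sin\theta}{\sin\rho(\phi)\,\sin\rho(\theta)},\qquad
u'(\theta)=-c\,\frac{\sin(\theta-\phi)}{\sin^3\rho(\theta)} .
\]
Define $\tilde w$ almost everywhere on $\K$ by setting, for $\theta\in I\setminus\{\phi\}$,
\[
\tilde w(\theta+\pi):=\frac{(\theta-\phi)\cos\phi}{\sin(\theta-\phi)}\,\sin^3\rho(\theta),\qquad\tilde w(\theta):=\pi-\tilde w(\theta+\pi).
\]
The function $\tilde wu'$ takes the value $c(\theta-\phi)\cos\phi$ at $\theta+\pi$ and the value $c(\theta-\phi)\cos\phi+\pi u'(\theta)$ at $\theta$. These two pieces agree at their endpoints, because $u'(\pm\frac\pi2)=\mp c\cos\phi$. So $\tilde wu'$ is a Lipschitz function on $\K$ with derivative $\pi u''\mathbf 1_I+c\cos\phi$. Integration by parts now gives \eqref{eq:dm} for $\tilde m$ and $\tilde w$.

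To check \eqref{eq:w} we need $0<\tilde w(\theta+\pi)<\pi$. Put $t:=|\theta-\phi|$, so that $0<t<\frac\pi2+|\phi|<\pi$. Positivity is clear. If $t\leq\frac\pi2$, then $\tilde w(\theta+\pi)\leq t/\sin t\leq\frac\pi2$. Otherwise $\sin t\geq\cos\phi$, and $\tilde w(\theta+\pi)\leq t<\pi$.

The argument following \eqref{eq:w} thus proves Proposition~\ref{pro:key}(b) for $\tilde m$ at these $p$ and~$\phi$. The vectors $\pm v_p(\phi)$ with $\phi\in I$ are dense in the unit circle, so $\|d\tilde m\|\leq1$ away from $\K$ and the pole. In Section~\ref{sec:reduction} the equality case was used only for $p=(\cos\delta,0,\sin\delta)$ and $|\phi|\leq\delta<\frac\pi2$. Hence the proof given there applies to $\tilde m$, with the pole as the exceptional point in Lemma~\ref{lem:area}.
\end{proof}

\begin{thebibliography}{CLZ26}

\bibitem[Bas23]{Bas23}
G.~Basso, \emph{Integral representation of functions on the circle}, arXiv:2304.08358 (2023).

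\bibitem[CLZ26]{CLZ26}
L.~Chen, X.~Li and Y.~Zhong, \emph{A Fourier approach to Gromov's filling area conjecture}, arXiv:2609.08251 (2026).

\bibitem[CM95]{CM95}
C.~A. Cabrelli and U.~M. Molter, \emph{The Kantorovich metric for probability measures on the circle}, J. Comput. Appl. Math. \textbf{57} (1995), 345--361.

\bibitem[Cre20]{Cre20}
P.~Creutz, \emph{Majorization by hemispheres and quadratic isoperimetric constants}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1577--1596. Numbering as in arXiv:1810.01340.

\bibitem[Cre22]{Cre22}
P.~Creutz, \emph{Rigidity of the Pu inequality and quadratic isoperimetric constants of normed spaces}, Rev. Mat. Iberoam. \textbf{38} (2022), 705--729. Our description of the proof refers to the preprint arXiv:2004.01076.

\bibitem[Gro83]{Gro83}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Iva09]{Iva09}
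S.~V. Ivanov, \emph{Volumes and areas of Lipschitz metrics}, St. Petersburg Math. J. \textbf{20} (2009), 381--405.

\bibitem[Joh48]{Joh48}
F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem[LN05]{LN05}
J.~R. Lee and A.~Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. \textbf{160} (2005), 59--95.

\bibitem[LW17]{LW17}
A.~Lytchak and S.~Wenger, \emph{Energy and area minimizers in metric spaces}, Adv. Calc. Var. \textbf{10} (2017), 407--421.

\bibitem[Oht09]{Oht09}
S.~Ohta, \emph{Extending Lipschitz and H\"older maps between metric spaces}, Positivity \textbf{13} (2009), 407--425.

\bibitem[Pu52]{Pu52}
P.~M. Pu, \emph{Some inequalities in certain nonorientable Riemannian manifolds}, Pacific J. Math. \textbf{2} (1952), 55--71.

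\bibitem[Z\"us26]{Zus26}
R.~Z\"ust, \emph{Examples of absolutely minimal polyhedral chains in maximum norm spaces}, arXiv:2610.29593 (2026).

\end{thebibliography}
\end{document}
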